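\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\OPTin}{\mathit{OPT}_{\mathrm{in}}}

\title{Dual Power Assignment in the Plane\\ via Contraction Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{dual power assignment} problem, each node of a wireless network in the plane transmits at low or at high power, and the communication graph has to be made strongly connected with as few high-power nodes as possible. Abu-Affash, Carmi and Parush Tzur gave an $\frac{11}{7}$-approximation algorithm, and Grimmer improved the ratio to $\frac32$. We give a deterministic polynomial-time algorithm with ratio $1.249<\frac54$.

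Moreover, we show that the problem has a polynomial-time approximation scheme when the ratio between the two transmission ranges is bounded, and that it is APX-hard without this restriction. The algorithms rest on a planar model of the network that allows contraction decomposition to be applied.
\end{abstract}

\section{Introduction}
Let $P$ be a set of wireless nodes in the plane, and let $r_L<r_H$ be two transmission ranges. A set $R\subseteq P$ determines a \emph{power assignment}, in which the nodes of $R$ have range $r_H$ and all other nodes have range $r_L$. Its \emph{communication graph} has an arc from $p$ to $q$ whenever the Euclidean distance $|pq|$ is at most the range of $p$. We call $R$ \emph{feasible} if this graph is strongly connected, and we assume that $P$ itself is feasible. The \emph{dual power assignment} (DPA) problem asks for a feasible set of minimum size. We denote this size by $\OPT$.

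The problem is NP-hard~\cite{CK,RCC}. Rong et al.~\cite{RCC} approximated it within a factor of $2$. The factor was lowered to $9/5$ by Carmi and Katz~\cite{CK}, to $7/4$ by Chen et al.~\cite{Chen}, and to about $1.62$ by C\u{a}linescu~\cite{Cal}. Abu-Affash, Carmi and Parush Tzur~\cite{ACP} reached $11/7$ by means of results on second Hamiltonian cycles. The best ratio known to us is $3/2$, due to Grimmer~\cite{Gri}. These algorithms look only at the graph of possible links, so they also apply to a non-geometric version of the problem.

A related problem asks for a smallest strongly connected spanning subgraph of a digraph. For that problem, Hajiaghayi and Yun~\cite{HY} recently obtained the ratio $3/2-\varepsilon_0$, with $\varepsilon_0>2^{-331}$.

\subsection{Our results}
We prove the following for nodes in the plane, which is the setting of~\cite{ACP}.
\begin{enumerate}[(i)]
\item DPA has a $1.249$-approximation algorithm, with no assumption on the nodes or on the ranges (Theorem~\ref{thm:main}).
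\item DPA has a polynomial-time approximation scheme (PTAS) if $r_H/r_L$ is bounded (Theorem~\ref{thm:ptas}).
\item In general DPA has no PTAS, unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}).
\end{enumerate}
Thus the best ratio achievable in the plane lies strictly between $1$ and $5/4$, assuming $\mathrm{P}\ne\mathrm{NP}$. We do not determine it. Our proofs use the geometry, and they do not improve Grimmer's bound for the non-geometric version. In Section~\ref{sec:ham} we also point out that the second Hamiltonian cycle conjecture of~\cite{ACP} follows from a theorem of Cameron and Thomassen~\cite{CT}.

Contraction decomposition originates in the work of Klein~\cite{Kle}; see also~\cite{DHK}. Versions for unit disk graphs and for similarly sized fat objects appear in~\cite{PSZ,KM}. The objects here are the components of the low-power graph, which may be long and thin. We count their neighborhoods by the sampling method of Clarkson and Shor~\cite{CS}. Separating the surroundings of a few hubs from the rest of the graph by a cheap distance band is also a step in~\cite{HY}.

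\section{Planar Model of the Components Graph}
In this section and the next we scale so that $r_H=1$.

\begin{definition}
A \textbf{low edge} is a segment joining two nodes at distance at most $r_L$. A \textbf{component} is a connected component of the graph of low edges, and its \textbf{drawing} is the union of its nodes and low edges. Let $V$ be the set of components and $n=|V|$. For a node $p$, let $c(p)$ be its component, and let $N(p)$ be the set of components that have a node within distance $1$ of $p$. The \textbf{components graph} $G$ on $V$ joins $c(p)$ to the other members of $N(p)$, for every $p\in P$.
\end{definition}

For $R\subseteq P$, let $D_R$ be the digraph on $V$ with arcs from $c(p)$ to the other members of $N(p)$, for every $p\in R$. Then $R$ is feasible exactly when $D_R$ is strongly connected. The graph $G$ is connected. We assume $n\ge2$, so that every component needs a high-power node and $\OPT\ge n$. To \emph{buy} an edge of $G$ is to add to the solution two nodes at distance at most $1$, one from each end of the edge.

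\begin{definition}
The \textbf{classes} of a set $\Phi$ of edges of $G$ are the vertex sets of the connected components of $(V,\Phi)$. A set $R$ is \textbf{$\Phi$-feasible} if $D_R$ becomes strongly connected when each class is identified to a single vertex. The minimum size of such a set is $\OPT(\Phi)$.
\end{definition}

\begin{definition}
Let $m\ge2$. A set $I\subseteq V$ is \textbf{$m$-sparse} if $|N(p)\cap I|\le m$ for every $p\in P$. The nonempty sets $N(p)\cap I$ are its \textbf{traces}.
\end{definition}

If two segments $xy$ and $x'y'$, possibly of length zero, have a common point, then $|xy'|+|x'y|\le|xy|+|x'y'|$ by the triangle inequality. This gives the following.

\begin{observation}\label{obs:cross}
Let $p,a,p',a'$ be nodes with $|pa|\le1$ and $|p'a'|\le1$.
\begin{enumerate}[(i)]
\item The drawings of distinct components are disjoint.
\item If $pa$ meets the drawing of a component $C$, then $C\in N(p)$.
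\item If $pa$ meets $p'a'$, then $c(a')\in N(p)$ or $c(a)\in N(p')$.
\end{enumerate}
\end{observation}
For (ii), if $pa$ meets a segment $xy$ of the drawing of $C$, then either $|py|\le1$, or $|xa|\le r_L$ and hence $C=c(a)$.

\begin{lemma}\label{lem:traces}
An $m$-sparse set $I$ has at most $2^{24m}n$ distinct traces.
\end{lemma}
\begin{proof}
Let $J$ be the graph on $I$ that joins two components if they lie in a common trace, and fix $I_0\subseteq I$. For each edge $AC$ of $J[I_0]$, fix a node $p$ and nodes $a\in A$, $a'\in C$ within distance $1$ of $p$. Sample each member of $I_0$ independently with probability $1/m$. The edge $AC$ \emph{survives} if $A$ and $C$ are the only sampled members of $N(p)$. This has probability at least $m^{-2}(1-1/m)^m\ge 1/(4m^2)$.

Represent each sampled component by one of its nodes. Represent a surviving edge $AC$ by a polygonal curve that runs in the drawing of $A$ to $a$, follows $ap$ and $pa'$, and continues in the drawing of $C$. By Observation~\ref{obs:cross}, the curves of two surviving edges with no common end are disjoint. By the Hanani--Tutte theorem~\cite{Tut}, a graph that can be drawn in this way is planar. Taking expectations gives $|E(J[I_0])|/(4m^2)\le 3|I_0|/m$.

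Hence every subgraph of $J$ has a vertex of degree at most $24m$. It follows that $J$ has at most $2^{24m}n$ nonempty cliques, and every trace is a clique.
\end{proof}

\begin{lemma}\label{lem:model}
For every $m$ there is a constant $c_m$ with the following property. Let $I$ be $m$-sparse, and let $\Phi$ be a forest in $G$ such that any two adjacent members of $V\setminus I$ lie in the same class. In polynomial time one can construct a planar graph $\Gamma$ and a nonempty subtree $T_X$ of $\Gamma$ for each class $X$ such that, with $K(\gamma)=\{X:\gamma\in T_X\}$,
\begin{enumerate}[(a)]
\item $\Gamma$ is the union of the trees $T_X$, and has at most $c_mn$ vertices and at most $c_mn$ edges;
\item each $K(\gamma)$ has at most $c_m$ members, any two at distance at most $3$ in $G/\Phi$;
\item for each trace, some $K(\gamma)$ contains all the classes that meet the trace.
\end{enumerate}
\end{lemma}
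\begin{proof}
We first choose segments of length at most $1$, called \emph{links}, and assign each to a class.
\begin{itemize}
\item For each distinct trace, choose one node $p$ that defines it. For each $A$ in the trace, assign to the class of $A$ a link from $p$ to a node of $A$.
\item For each edge of $\Phi$, assign to its class a link between two nodes that realize the edge.
\item For each class, assign to it one of its nodes as a link of length zero.
\end{itemize}
By Lemma~\ref{lem:traces} there are at most $(m2^{24m}+2)n$ links. Let $Z_X$ be the union of the drawings of the components in $X$ and of the links assigned to $X$. This set is connected. Each of its segments has length at most $1$, one end in $X$, and the other end in $X$ or in an adjacent class.

Lay a grid of square cells of side $1/2$, so that no node lies on a grid line and none of these segments passes through a grid vertex. A cell is \emph{active} if it meets a link. Each link meets at most nine cells.

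\emph{Each cell meets at most $25(m+1)$ of the sets $Z_X$.} If $Z_X$ meets a cell, then $X$ has a node in the $5\times5$ block of cells centered there. The components with a node in one given cell are pairwise adjacent and all belong to $N(p)$ for any node $p$ of that cell. At most $m$ of them are in $I$, and the others lie in a single class.

\emph{If $Z_X$ and $Z_Y$ meet the same cell, then $X$ and $Y$ are at distance at most $3$ in $G/\Phi$.} For $x=(1-\lambda)a+\lambda b$ and any point $y$,
\[
(1-\lambda)|ya|^2+\lambda|yb|^2=|yx|^2+\lambda(1-\lambda)|ab|^2 .
\]
So if $x$ lies on a segment of length at most $1$, some end of the segment has squared distance at most $|yx|^2+1/4$ from $y$. Two points of a cell have squared distance at most $1/2$. Applying the estimate twice, we find an end of a segment of $Z_X$ and an end of a segment of $Z_Y$ at distance at most $1$. The claim follows.

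Turn $\bigcup_XZ_X$ into a plane graph by placing vertices at the nodes, at the crossings, and on the grid lines. For each active cell $\sigma$, replace the part of the graph in its interior by a new vertex $\sigma$, joined to the vertices on its boundary. The graph remains plane. Each $Z_X$ becomes a connected subgraph, which contains $\sigma$ exactly when $Z_X$ meets $\sigma$. Apart from active cells, a vertex shared by two of these subgraphs lies on a link, by Observation~\ref{obs:cross}(i). It is therefore a point where a link passes between two active cells, and it has degree $2$.

In the subgraph of $X$, take a minimal tree $T_X$ that contains the $a_X\ge1$ active cells met by $Z_X$. Let $\Gamma$ be the union of these trees, after suppressing all vertices of degree $2$ other than active cells and identifying parallel edges. Then $T_X$ has fewer than $2a_X$ vertices, and $\sum_Xa_X$ is at most $25(m+1)$ times the number of active cells. This proves (a). A vertex that is not a cell lies in only one tree, so (b) follows from the two claims. For (c), take the cell that contains the node chosen for the trace.
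\end{proof}

We combine the lemma with three known theorems. All the objects in them can be computed in polynomial time.
\begin{enumerate}[(T1)]
\item For every $t\ge1$, a planar graph on $\nu$ vertices has a set of $O(\nu/\sqrt t)$ vertices whose deletion leaves connected components of at most $t$ vertices~\cite{LT}.
\item For every $k\ge2$, the edges of a planar graph can be partitioned into $k$ sets such that contracting any one of them leaves a graph of treewidth $O(k)$~\cite{Kle,DHK}.
\item In labelled graphs of bounded treewidth, one can find a smallest vertex set that satisfies a fixed monadic second-order formula~\cite{ALS}.
\end{enumerate}

\begin{corollary}\label{cor:groups}
For all $m$ and $\delta>0$ there is a constant $s$ with the following property. Given an $m$-sparse set $I$, one can find in polynomial time a set $S\subseteq I$ with $|S|\le\delta n$, and a partition of $I\setminus S$ into \textbf{groups} of size at most $s$, such that no set $N(p)$ meets two groups.
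\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:model} with a spanning forest of $G[V\setminus I]$, so that each member of $I$ is a class by itself. Apply (T1) to $\Gamma$, and let $S$ consist of the members of $I$ whose trees contain a deleted vertex. Then $|S|=O(c_m^2n/\sqrt t)$, which is at most $\delta n$ for a large constant $t$. Group the other members of $I$ by the connected component that contains their tree. A group has at most $c_mt$ members, and the last assertion follows from (c).
\end{proof}

\begin{corollary}\label{cor:ptas}
Fix $m$ and $\delta>0$. Let $I$ and $\Phi$ be as in Lemma~\ref{lem:model}, and assume that every set $N(p)$ that meets two classes is contained in $I$. Then a $\Phi$-feasible set of size at most $\OPT(\Phi)+\delta n$ can be found in polynomial time.
\end{corollary}
\begin{proof}
By (T2), $\Gamma$ has a set $E_0$ of at most $c_mn/k$ edges such that $\Gamma/E_0$ has treewidth $O(k)$. For each end $\gamma$ of an edge of $E_0$, choose by (b) at most $3c_m$ edges of $G$ that connect all the classes of $K(\gamma)$. Let $\Psi$ be the set of chosen edges, so that $|\Psi|\le6c_m^2n/k$. We call the classes of $\Phi\cup\Psi$ \emph{new classes}.

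Associate a vertex $z$ of $\Gamma/E_0$ with every new class that contains a member of $K(\gamma)$ for some $\gamma$ mapped to $z$. By (a), the sets $K(\gamma)$ at the two ends of an edge intersect. Hence a vertex created by the contraction is associated with just one new class, and every vertex is associated with at most $c_m$.

If two classes of $\Phi$ are adjacent in $G$, they meet a common set $N(p)$, so their trees intersect, by the assumption and (c). Therefore the vertices associated with a given new class form a connected subgraph of $\Gamma/E_0$. Take a tree decomposition of $\Gamma/E_0$ and replace each vertex by its associated new classes. The bags now have size $O(c_mk)$, and those containing a given new class form a subtree. By the assumption and (c) again, the new classes that meet any one set $N(p)$ appear together in a bag.

Consider the bipartite graph that joins each node $p$ to the new classes meeting $N(p)$, with a label on the edge to the class of $p$. By the above, it has treewidth $O(c_mk)$. A set $R$ is $(\Phi\cup\Psi)$-feasible exactly when, for every nonempty proper set of new classes, some $p\in R$ has its own class inside the set and a neighbor outside it. This is a monadic second-order condition, so (T3) yields such a set of size $\OPT(\Phi\cup\Psi)\le\OPT(\Phi)$. Buying the edges of $\Psi$ makes it $\Phi$-feasible. This costs at most $12c_m^2n/k\le\delta n$ nodes, for a large constant $k$.
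\end{proof}

\section{Dual Power Assignment}
The set $V$ need not be sparse, since many components can pass through one unit disk. However, a single high-power node in such a disk reaches all of them. We use this to split the instance into a sparse part, which is solved almost optimally, and a part near the crowded disks, which is solved within a factor below $5/4$.

\subsection{Approximation algorithm}
Put $\delta=10^{-5}$. Let $h_0$ be the least integer with $\sum_{h=2}^{h_0}1/h\ge2/\delta$, and put $m=h_0/\delta$.

\medskip\noindent{\bf Initialization.} Compute the components and the graph $G$. All components are unmarked.

\smallskip\noindent{\bf Phase 1.} While some set $N(p)$ contains more than $m$ unmarked components, declare $p$ a \emph{hub} and mark all members of $N(p)$. Let $W$ be the set of marked components, which we call \emph{dense}. The remaining components are \emph{sparse}; they form an $m$-sparse set $I$. If $W=\emptyset$, return the set given by Corollary~\ref{cor:ptas} for $\Phi=\emptyset$.

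\smallskip\noindent{\bf Phase 2.} Let $L_i$ be the set of components at distance $i$ from $W$ in $G$. Choose $h\in\{2,\dots,h_0\}$ minimizing $h(|L_{h-1}|+|L_h|)$. Put $U=L_0\cup\dots\cup L_h$, and let $\Phi$ be a maximal forest of $G[U]$. Apply Corollary~\ref{cor:groups} to obtain groups and a set $S$ with $|S|\le\delta n/h_0$. Define the \emph{base}
\[
B=\{c(p):p\text{ is a hub}\}\cup L_{h-1}\cup L_h\cup(S\cap U).
\]
Buy edges of $G[U]$ that connect any two members of $B$ in the same class of $\Phi$, as described in Lemma~\ref{lem:base}. Let $R_0$ consist of the hubs and the nodes bought.

\smallskip\noindent{\bf Phase 3.} Use Corollary~\ref{cor:ptas} to find a $\Phi$-feasible set $R_{\mathrm{out}}$ of size at most $\OPT(\Phi)+\delta n$.

\smallskip\noindent{\bf Phase 4.} Call a node $p$ \emph{inner} if $N(p)\subseteq U$, and \emph{outer} otherwise. Put $W'=W\setminus B$ and $I'=(I\cap U)\setminus B$. A set $R$ of inner nodes is \emph{valid} if, in $D_R$,
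\begin{enumerate}[(V1)]
\item every member of $W'\cup I'$ reaches $B$, and
\item every member of $I'$ is reachable from $W'\cup B$.
\end{enumerate}
Let $\OPTin$ be the minimum size of a valid set. Find a valid set $R_{\mathrm{in}}$ of size at most $1.2487\cdot\OPTin+\delta n$, as shown in Section~\ref{sec:inner}.

\medskip\noindent The output is $R_0\cup R_{\mathrm{out}}\cup R_{\mathrm{in}}$.

\subsection{Time complexity}
The numbers $\delta$, $h_0$, $m$ and the bound $s$ on the group size are absolute constants. Phases 1--3 are therefore polynomial. Phase 4 enumerates sets of constant size, computes a maximum matching, and solves a linear program of polynomial size. The algorithm is deterministic. The degree of the polynomial is very large, and we make no claim of practicality.

\subsection{Approximation ratio}
Assume that $W\ne\emptyset$. All members of $N(p)$ are equal or adjacent to $c(p)$, and $W'\cup I'\subseteq L_0\cup\dots\cup L_{h-2}$. This gives the following.

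\begin{observation}\label{obs:inner}
If $p$ is inner, then $N(p)$ lies in one class of $\Phi$. If $p$ is outer, then $N(p)\subseteq\bigcup_{i\ge h-1}L_i\subseteq I$. In particular, $p$ is inner whenever $N(p)$ meets $W'\cup I'$.
\end{observation}
Since $W\subseteq U$, adjacent dense components lie in the same class. Thus the hypotheses of Corollary~\ref{cor:ptas} hold in Phase~3.

\begin{lemma}\label{lem:base}
Phase 2 can be carried out with $|R_0|\le22\delta n$.
\end{lemma}
\begin{proof}
There are at most $n/m=\delta n/h_0$ hubs. The numbers $|L_{i-1}|+|L_i|$ sum to at most $2n$, so the choice of $h_0$ gives $|L_{h-1}|+|L_h|\le\delta n/h$. Hence $|B|\le3\delta n/h$.

Assign each member of $U$ to a nearest member of $B$ in $G[U]$. The distance is at most $h+1$, because every dense component is equal or adjacent to the component of a hub. Join two members of $B$ if an edge of $G[U]$ joins components assigned to them. The resulting graph connects all members of $B$ within each class. For each edge of a maximal forest of this graph, buy a path of length at most $2h+3$ in $G[U]$. This takes at most $2(2h+3)|B|\le7h|B|\le21\delta n$ nodes.
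\end{proof}

\begin{lemma}\label{lem:feasible}
The output is feasible.
\end{lemma}
\begin{proof}
Let $X\subseteq U$ be a class of $\Phi$. The bought edges make the members of $B\cap X$ mutually reachable, and the hubs make each dense member of $X$ reachable from $B\cap X$. Arcs of inner nodes do not leave their class. So, by (V1) and (V2), every member of $X$ reaches $B\cap X$ and is reachable from it. Thus $X$ is strongly connected in $D_{R_0\cup R_{\mathrm{in}}}$. The classes outside $U$ are singletons, and $R_{\mathrm{out}}$ is $\Phi$-feasible.
\end{proof}

\begin{lemma}\label{lem:split}
$\OPT(\Phi)+\OPTin\le\OPT$.
\end{lemma}
\begin{proof}
Let $R^*$ be an optimal solution. By Observation~\ref{obs:inner}, its outer nodes form a $\Phi$-feasible set. Let $C\in W'\cup I'$, and take shortest paths in $D_{R^*}$ from $C$ to $B$ and from $B$ to $C$. As $L_{h-1}\subseteq B$, all vertices of these paths, except their ends in $B$, lie in $W'\cup I'$. Hence all their arcs come from inner nodes. So the inner nodes of $R^*$ form a valid set.
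\end{proof}

\begin{theorem}\label{thm:main}
The dual power assignment problem in the plane has a deterministic polynomial-time $1.249$-approximation algorithm.
\end{theorem}
\begin{proof}
If $W=\emptyset$, the output has size at most $(1+\delta)\OPT$. Otherwise it is feasible by Lemma~\ref{lem:feasible}. By Lemmas~\ref{lem:base} and~\ref{lem:split}, Corollary~\ref{cor:inner} below, and $n\le\OPT$, its size is at most
\[
22\delta n+\bigl(\OPT(\Phi)+\delta n\bigr)+\bigl(1.2487\cdot\OPTin+\delta n\bigr)\le(1.2487+24\delta)\OPT<1.249\cdot\OPT .\qedhere
\]
\end{proof}

\subsection{Solution for the inner problem}\label{sec:inner}
In this subsection all nodes are inner, and we regard $B$ as a single vertex $\rho$. The words dense and sparse refer to the members of $W'$ and $I'$, and the groups are restricted to $I'$. Put $w=|W'|$ and $t=|I'|$. By (V1),
\begin{equation}\label{eq:lb}
\OPTin\ge w+t .
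\end{equation}
Each dense component $A$ has a node within distance $1$ of a hub. We fix one and call it the \emph{default node} of $A$. It gives an arc from $A$ to $\rho$.

For the analysis, fix a valid set $O$ of size $\OPTin$.
\begin{itemize}
\item By (V1), choose for each $C\in W'\cup I'$ a node $f^+(C)\in O\cap C$ and a parent $\pi(C)\in N(f^+(C))$, such that following parents always leads to $\rho$.
\item By (V2), choose for each $C\in I'$ a node $f^-(C)\in O$ with $C\in N(f^-(C))$, such that iterating $C\mapsto c(f^-(C))$ always leads to $W'\cup\{\rho\}$.
\end{itemize}
A dense component $A$ is \emph{busy} if $f^+(A)=f^-(C)$ for some sparse $C$. In that case we fix such a $C$ and denote it by $b(A)$. The map $b$ is injective. Let $u\le w$ be the number of busy components. The nodes $f^+(A)$ of the other dense components lie outside $f^+(I')\cup f^-(I')$, so
\begin{equation}\label{eq:busy}
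|f^+(I')\cup f^-(I')|+(w-u)\le\OPTin .
\end{equation}
We compute two valid sets. The first is good when $u$ is small, and the second when $u$ is close to $t$.

\begin{lemma}\label{lem:lp}
A valid set of size at most $\OPTin+0.662\,u$ can be found in polynomial time.
\end{lemma}
\begin{proof}
A \emph{configuration} $\kappa$ of a group $Q$ consists of a set $R_\kappa$ of at most $2s$ nodes and a set $F_\kappa$ of at most $s$ arcs, subject to two conditions.
\begin{itemize}
\item In $D_{R_\kappa}$, every member of $Q$ reaches $W'\cup\{\rho\}$ and is reachable from $W'\cup\{\rho\}$.
\item Each arc of $F_\kappa$ leads from some $A\in W'$ to a different vertex of $W'\cup\{\rho\}$ that $A$ reaches in $D_{R_\kappa}$. The arcs have distinct tails, and no two are opposite.
\end{itemize}
There are polynomially many configurations. Introduce a variable $x_\kappa\ge0$ for each of them. Let $y_{AA'}$ be the sum of $x_\kappa$ over the configurations with $(A,A')\in F_\kappa$, and put $y_A=\sum_{A'}y_{AA'}$. We solve the linear program
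\begin{align*}
\text{minimize}\quad&\sum_\kappa|R_\kappa|x_\kappa+w-0.338\sum_{A\in W'}y_A\\
\text{subject to}\quad&\sum_{\kappa\text{ of }Q}x_\kappa=1\quad\text{for each group }Q,\\
&y_A\le1,\qquad y_{AA'}+y_{A'A}\le1\quad\text{for distinct }A,A'\in W'.
\end{align*}

The set $O$ gives each group $Q$ a configuration, with node set $f^+(Q)\cup f^-(Q)$. For each busy $A$ with $b(A)\in Q$, it has an arc from $A$ to the first proper ancestor of $A$ in $W'\cup\{\rho\}$. The required paths use only these nodes, because $f^+(A)=f^-(b(A))$ and no set $N(p)$ meets two groups. For the same reason, the node sets of different groups are disjoint. Altogether there are $u$ arcs, with distinct tails and no directed cycle. By~\eqref{eq:busy}, the optimum of the program is therefore at most
\[
\OPTin-(w-u)+w-0.338u=\OPTin+0.662u .
\]

Choose one configuration for each group, independently, with probabilities $x_\kappa$. Let $F$ be the digraph on $W'\cup\{\rho\}$ formed by their arcs. A \emph{sink} of a digraph is a strong component, other than $\{\rho\}$, that no arc leaves. Take the chosen sets $R_\kappa$, together with the default node of one member of each sink of $F$. This set is valid.

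Let $\varphi$ be the number of dense components with an outgoing arc in $F$, and let $\zeta$ be the number of pairs of opposite arcs. There are $w-\varphi$ sinks of size one, and some number $z\le\zeta$ of size two. So the number of sinks is at most
\[
w-\varphi+z+\frac{\varphi-2z}{3}\le w-\frac23\varphi+\frac13\zeta .
\]
By independence, $A$ has an outgoing arc with probability at least $1-e^{-y_A}\ge(1-1/e)y_A$. Opposite arcs must come from different groups, so both arcs between $A$ and $A'$ appear with probability at most $y_{AA'}y_{A'A}\le(y_{AA'}+y_{A'A})/4$. Hence
\[
\mathbb E\Bigl[\frac23\varphi-\frac13\zeta\Bigr]\ge\Bigl(\frac23\Bigl(1-\frac1e\Bigr)-\frac1{12}\Bigr)\sum_Ay_A\ge0.338\sum_Ay_A .
\]
Thus $w-\frac23\varphi+\frac13\zeta$ plus the total size of the chosen sets has expectation at most the optimum of the program. Its conditional expectations are computed from products over the groups. So we can fix the configurations one at a time without increasing it.
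\end{proof}

\begin{lemma}\label{lem:match}
A valid set of size at most $w+2t-u+2\delta n$ can be found in polynomial time.
\end{lemma}
\begin{proof}
A \emph{plan} for a set of dense components chooses, for each $A$ in the set, a node $p\in A$ and a \emph{partner} in $N(p)\cap I'$, with distinct partners for distinct components. The digraph of the plan has arcs from $A$ to the other members of $N(p)$, and from every sparse component to all its neighbors in $G$. We look for a plan with nearly $u$ partners in which everything reaches $\rho$, once the dense components outside the plan are given their default nodes.

\emph{Clusters.} A nonempty set $Y\subseteq W'\cup I'$ is \emph{closed} if it contains all neighbors of its sparse members. A closed set has a dense member, since $G$ is connected and $\rho\notin Y$. A closed set $Y$ is \emph{flexible} if, for every dense $A\in Y$, the other dense members of $Y$ have a plan with partners in $Y$ in which every member of $Y$ reaches $A$ inside $Y$. We say that this plan is \emph{rooted} at $A$.

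The union of two intersecting flexible sets $Y_1,Y_2$ is flexible. Indeed, let $A\in Y_1$ be dense. The closed set $Y_1\cap Y_2$ has a dense member $A'$. On $Y_1$ use a plan rooted at $A$, and on $Y_2\setminus Y_1$ use the plan of $Y_2$ rooted at $A'$. The partners used on $Y_2\setminus Y_1$ lie outside $Y_1$, because $Y_1$ is closed. Every member of $Y_2$ reaches $Y_1$, and hence reaches $A$.

Call a set \emph{small} if it has at most $1/\delta$ members. Find all small flexible sets by enumeration, and merge intersecting sets until they are disjoint. We call the resulting flexible sets \emph{clusters}; the preceding argument computes their rooted plans. Every dense component lies in a cluster, since it forms a flexible set by itself.

\emph{Matching.} An \emph{escape plan} of a cluster $Y$ is a plan for all its dense members, with partners in $Y$, in which every member of $Y$ reaches a vertex outside $Y$. Form a bipartite graph between clusters and \emph{tokens} of two kinds.
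\begin{itemize}
\item Each sparse component that lies in no cluster is a token. It is joined to the clusters that contain a neighbor of it. Such a neighbor is dense, as clusters are closed.
\item Each small cluster that has an escape plan is joined to a private token. This is tested by enumeration.
\end{itemize}
Compute a maximum matching. We claim that it leaves at most $w-u+\delta n$ clusters unmatched. At most that many clusters are not small or have a dense member that is not busy. Let $Y$ be any other cluster. If $b(A)\notin Y$ for some $A\in Y$, then $b(A)$ lies in no cluster, since a cluster containing it would contain $A$. We give this token to $Y$. Otherwise $f^+$ and $b$ form an escape plan of $Y$, as one sees by following $\pi$, and we give $Y$ its private token. These tokens are distinct, which proves the claim.

\emph{The plan.} In a cluster matched to its private token, use an escape plan. In a cluster matched to a sparse component $C$, choose a neighbor $A$ of $C$, give $A$ a node that reaches $C$ and the partner $C$, and use a plan rooted at $A$. In an unmatched cluster, give some dense $A$ its default node, and use a plan rooted at $A$. There are now at least $u-\delta n$ partners. In the resulting digraph, every member of a cluster reaches a vertex outside that cluster.

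Let $Z$ be a sink of this digraph. It is closed and strongly connected. None of its members has an arc to $\rho$, so each of its dense members has a partner, and this partner lies in $Z$. Hence $Z$ is flexible. If $Z$ were small, it would lie in a cluster, and its members could not reach a vertex outside that cluster. So no sink is small, and there are at most $\delta n$ sinks. In each sink, switch one dense member to its default node and drop its partner. Now every vertex reaches $\rho$, and at least $u-2\delta n$ partners remain.

\emph{The valid set.} Fix a spanning tree of the digraph directed towards $\rho$. Take the chosen node of each dense component, and a node of each sparse component that reaches its parent in the tree. These $w+t$ nodes ensure (V1). For each sparse component that is not a partner, add a node of its parent that reaches it. All these nodes are inner, by Observation~\ref{obs:inner}. Partners are reached from $W'$, so (V2) follows by induction on the depth in the tree. At most $t-u+2\delta n$ nodes were added in the last step.
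\end{proof}

\begin{corollary}\label{cor:inner}
A valid set of size at most $1.2487\cdot\OPTin+\delta n$ can be found in polynomial time.
\end{corollary}
\begin{proof}
Take the smaller of the two sets, and put $\theta=0.662$. By~\eqref{eq:lb}, its size exceeds $\OPTin$ by at most
\[
\min\{\theta u,\;t-u+2\delta n\}\le\frac{2\cdot\theta u+\theta\,(t-u+2\delta n)}{2+\theta}=\frac{\theta}{2+\theta}\,(u+t+2\delta n).
\]
Finally, $u+t\le w+t\le\OPTin$ and $\theta/(2+\theta)<0.2487$.
\end{proof}

\section{Existence of an Approximation Scheme}
In this section we show that the loss in Phase 4 disappears when the two ranges are comparable, and that in general some loss is unavoidable.

\begin{theorem}\label{thm:ptas}
For every fixed $m$, DPA has a PTAS on instances in which every disk of radius $r_H$ centered at a node contains nodes of at most $m$ components. In particular, it has a PTAS when $r_H/r_L$ is bounded.
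\end{theorem}
\begin{proof}
Apply Corollary~\ref{cor:ptas} with $I=V$ and $\Phi=\emptyset$, and use $n\le\OPT$. Nodes of distinct components are more than $r_L$ apart, so a comparison of areas shows that $m=\lceil(2r_H/r_L+1)^2\rceil$ always satisfies the hypothesis.
\end{proof}

\subsection{DPA with unbounded ratio of ranges}
Our reduction realizes in the plane the problem of finding a rainbow matching in edge-colored paths, whose hardness was studied by Le and Pfender~\cite{LP}.

\begin{theorem}\label{thm:hard}
There is an $\varepsilon>0$ such that it is NP-hard to approximate DPA in the plane within a factor of $1+\varepsilon$.
\end{theorem}
\begin{proof}
Consider 3-CNF formulas with exactly three literals per clause and exactly five occurrences of each variable. For some $\gamma_0>0$, it is NP-hard to distinguish satisfiable formulas of this kind from those in which every assignment violates a $\gamma_0$ fraction of the clauses~\cite{Fei}. Replace each variable by five copies, one per occurrence, joined by a cycle of five implications. The new formula has $k$ clauses and $3k/4$ variables, where $k$ is four times the original number of clauses. Each variable occurs twice with one sign and once with the other. Inconsistent copies violate an implication, and making them consistent affects at most five original clauses. So the new formula is either satisfiable, or every assignment violates at least $\gamma k$ clauses, where $\gamma=\gamma_0/20$.

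Put $\Delta=600k$, $r_L=1$, and $r_H=r=200k\Delta$. Then $\sqrt{2r}<\Delta$. For $j=1,\dots,2k$, \emph{wire} $j$ consists of the integer points of a horizontal segment at height $j\Delta\le r/100$. The first $k$ wires correspond to the clauses, and the others are \emph{spare}. All wires have the same horizontal extent, which covers all the nodes defined next.

Let a variable occur in the clauses $j_1,j_2,j_3$, where the occurrence in $j_2$ has the sign that appears once. The variable gets a chain of four nodes $q_i=(x_i,z_i)$, called \emph{terminals}. We set $z_0=3r/5$ and, for $i=1,2,3$,
\[
z_i=2j_i\Delta-z_{i-1},\qquad \tau_i=|z_{i-1}-j_i\Delta|,\qquad a_i=\Bigl\lfloor\sqrt{r^2-\tau_i^2}\Bigr\rfloor,\qquad x_i=x_{i-1}+2a_i .
\]
The chains are placed from left to right at integer abscissas, with gaps of $3r$. There are $3k$ terminals, and the instance has polynomial size.

All the numbers $|z_i|$ and $\tau_i$ lie between $0.55r$ and $0.65r$, so $a_i\ge0.75r$. The components are therefore the wires and the single terminals, and they have the following properties.
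\begin{enumerate}[(a)]
\item Every node is within distance $r$ of a node of each wire.
\item Any two terminals are more than $r$ apart. They are more than $2r$ apart unless they are consecutive in a chain.
\item The midpoint of $q_{i-1}q_i$ is a node of wire $j_i$ within distance $r$ of both terminals. No node of another wire is within distance $r$ of both.
\end{enumerate}
For the last claim, the parallelogram law shows that a point within distance $r$ of both terminals is within distance $\sqrt{r^2-\tau_i^2-a_i^2}\le\sqrt{2r}<\Delta$ of the midpoint.

By (a) and (b), a set is feasible exactly when it contains all terminals, contains a node of each wire, and its wire nodes reach all terminals.

If the formula is satisfiable, choose a true literal in each clause and take the corresponding midpoint. These $k$ nodes reach $2k$ distinct terminals. Reach each of the other $k$ terminals from its own spare wire. This gives $\OPT\le5k$.

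Now suppose that every assignment violates at least $\gamma k$ clauses, and consider a feasible set with $\ell$ wire nodes. Assign each terminal to one of these nodes that reaches it. Let $\mu$ nodes receive two terminals, and let these nodes lie on $\chi$ distinct wires. Counting terminals gives $\ell\ge3k-\mu$, and counting wires gives $\ell\ge2k+\mu-\chi$. The $\mu$ pairs are disjoint, so each chain contributes only its middle pair or only outer pairs. The corresponding literals can therefore be made true simultaneously, and by (c) they satisfy $\chi$ clauses. Thus $\chi\le(1-\gamma)k$, and adding the two inequalities gives $2\ell\ge4k+\gamma k$. Hence $\OPT\ge5k+\gamma k/2$, and any $\varepsilon<\gamma/10$ will do.
\end{proof}

\section{Second Hamiltonian Cycle}\label{sec:ham}
The analysis in~\cite{ACP} relies on special cases of a conjecture, stated there as Conjecture~2.1. Our algorithm does not use it, but we record that it is a short consequence of a later parity theorem. Cameron and Thomassen~\cite{CT} proved that, in a graph with at least one vertex of odd degree, the number of cycles that contain a given edge and all vertices of odd degree is even.

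\begin{corollary}
Let $H$ be a cycle in a graph that remains connected when the edges of $H$ are deleted. Then the graph has a cycle other than $H$ that contains all vertices of $H$.
\end{corollary}
\begin{proof}
Let $v$ be a vertex of $H$, and let $e$ be an edge of $H$ at $v$. Let $T$ be whichever of $V(H)$ and $V(H)\setminus\{v\}$ has even size. Pair up the vertices of $T$, join each pair by a path that avoids the edges of $H$, and let $J$ be the symmetric difference of the edge sets of these paths. The vertices of odd degree in $H\cup J$ are exactly those of $T$, and $T\neq\emptyset$. The cycle $H$ contains $e$ and $T$, so by the parity theorem another cycle does too. That cycle also contains $v$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACP} A.~K. Abu-Affash, P.~Carmi, and A.~Parush Tzur. Dual power assignment via second Hamiltonian cycle. \emph{J. Comput. Syst. Sci.}, 93:41--53, 2018. arXiv:1402.5783.
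\bibitem{ALS} S.~Arnborg, J.~Lagergren, and D.~Seese. Easy problems for tree-decomposable graphs. \emph{J. Algorithms}, 12, 1991.
\bibitem{Cal} G.~C\u{a}linescu. 1.61-approximation for min-power strong connectivity with two power levels. \emph{J. Comb. Optim.}, 31, 2016.
\bibitem{CT} K.~Cameron and C.~Thomassen. Cycles containing all the odd-degree vertices. \emph{J. Combin. Theory Ser. B}, 143:219--225, 2020.
\bibitem{CK} P.~Carmi and M.~J. Katz. Power assignment in radio networks with two power levels. \emph{Algorithmica}, 47, 2007.
\bibitem{Chen} J.-J. Chen, H.-I. Lu, T.-W. Kuo, C.-Y. Yang, and A.-C. Pang. Dual power assignment for network connectivity in wireless sensor networks. In \emph{GLOBECOM}, 2005.
\bibitem{CS} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.}, 4, 1989.
\bibitem{DHK} E.~D. Demaine, M.~Hajiaghayi, and K.~Kawarabayashi. Contraction decomposition in $H$-minor-free graphs and algorithmic applications. In \emph{STOC}, pages 441--450, 2011.
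\bibitem{Fei} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 45, 1998.
\bibitem{Gri} B.~Grimmer. Dual-based approximation algorithms for cut-based network connectivity problems. \emph{Algorithmica}, 80, 2018. arXiv:1508.05567.
\bibitem{HY} M.~Hajiaghayi and C.~Yun. Breaking the $3/2$ barrier for minimum strongly connected spanning subgraphs. arXiv:2611.35563, 2026.
\bibitem{KM} S.~Kisfaludi-Bak and D.~Marx. Approximation schemes for subset TSP and Steiner tree on geometric intersection graphs. arXiv:2603.26397, 2026.
\bibitem{Kle} P.~N. Klein. A linear-time approximation scheme for TSP in undirected planar graphs with edge-weights. \emph{SIAM J. Comput.}, 37, 2008.
\bibitem{LP} V.~B. Le and F.~Pfender. Complexity results for rainbow matchings. \emph{Theoret. Comput. Sci.}, 524, 2014.
\bibitem{LT} R.~J. Lipton and R.~E. Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.}, 9, 1980.
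\bibitem{PSZ} F.~Panolan, S.~Saurabh, and M.~Zehavi. Contraction decomposition in unit disk graphs and algorithmic applications in parameterized complexity. In \emph{SODA}, pages 1035--1054, 2019.
\bibitem{RCC} Y.~Rong, H.~Choi, and H.-A. Choi. Dual power management for network connectivity in wireless sensor networks. In \emph{IPDPS}, 2004.
\bibitem{Tut} W.~T. Tutte. Toward a theory of crossing numbers. \emph{J. Combin. Theory}, 8, 1970.
\end{thebibliography}
\end{document}
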